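\documentclass[leqno,centertags]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wei's Duality Theorem for unequal capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wei's Duality Theorem and its extension to demi-matroids assume that all
coordinates have the same size. This assumption is removed. For
demi-matroids whose elements have arbitrary capacities, the pairs formed by
a weight hierarchy and its dual hierarchy are characterized by explicit
inequalities, which reduce to Wei's partition when all capacities are~$1$.
The inequalities hold for sum-rank metric codes with arbitrary block sizes,
and they give the best possible bounds for codes with unequal blocks over
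large fields. Deciding which pairs belong to a single code is shown to be
NP-hard. For flags of ordinary linear codes over large fields, all four
demi-matroid hierarchies are characterized jointly. In particular, the
relative generalized Hamming weights of a nested pair of codes and of the
dual pair obey no condition beyond monotonicity and the Singleton bounds.
\end{abstract}

\maketitle

\section{Introduction}

Wei's Duality Theorem~\cite[Theorem~3]{wei91} states that the generalized
Hamming weights $d_i$ of a linear code of length $n$, together with the
numbers $n+1-d_j^\perp$ obtained from the dual code, list each of
$1,\ldots,n$ exactly once. Britz, Heiseldal, Johnsen, Mayhew, and
Shiromoto~\cite{BHJMS} traced this fact to the two axioms that define
demi-matroids, and proved two duality theorems for these structures.

Versions of the theorem are now known for poset metrics, rank metrics, and
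$q$-analogues of polymatroids (see~\cite{BMS20,GJ20,MF10,Rav16}). Unifying
theorems have been given by Xu, Kan, and Han~\cite{XKH22} and by Di Giusto,
Gorla, and Ravagnani~\cite{DGR25}. Both require the ambient space to be built
up in steps of one fixed size. Without this hypothesis, the duality fails.
Camps-Moreno et al.~\cite[Section~5]{CGL22} proved it for sum-rank metric
codes whose blocks have equally many rows, and showed by example that
otherwise the weights of a code need not determine those of its dual. The
duality also fails for the relative weights of a nested pair of codes: its
absence was noted in~\cite{MP16}, and a counterexample appears
in~\cite[Example~2.10]{SJ25}. The sequences that can occur as a single
hierarchy, or as a single relative hierarchy, were described by Gorla et
al.~\cite{GLMS23}. The present paper asks which hierarchies can occur
\emph{together}.

Section~\ref{sec:weighted} answers this question for demi-matroids in which
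each element has its own capacity. The main results,
Theorems~\ref{thm:main} and~\ref{thm:main2}, give necessary and sufficient
conditions for two sequences to be dual hierarchies. The possible duals of a
given hierarchy form an interval with explicit endpoints. All of these
intervals shrink to single points precisely when the capacities are equal,
and for unit capacities the two duality theorems of~\cite{BHJMS} are
recovered.

Section~\ref{sec:codes} turns to graphs and codes. The inequalities of
Section~\ref{sec:weighted} hold for edge-colored graphs, for codes with
unequal blocks, and for all sum-rank metric codes. For codes with unequal
blocks over large fields, the resulting bounds are optimal. It is natural to
hope that the inequalities also characterize the hierarchies of a single code
and its dual. They do not, and no efficiently checkable conditions do unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). The last subsection
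returns to unit capacities and finds all relations between the four
hierarchies of a flag of codes over a large field. This determines exactly
which relative hierarchies of a nested pair and of its dual pair are
compatible (Corollary~\ref{cor:relative}).

Apart from Hall's theorem and one classical NP-completeness result, the
proofs use only linear algebra. Matroid terminology follows~\cite{oxley}.

\section{Wei-type duality theorems for weighted demi-matroids}
\label{sec:weighted}

Write $[x]:=\{1,\ldots,x\}$, so that $[0]=\emptyset$. Let $E:=[n]$, and fix
integer \emph{capacities} $m_1\geq m_2\geq\cdots\geq m_n\geq1$. For
$X\subseteq E$ and integers $x\geq 0$, set
\[
 m(X):=\sum_{e\in X}m_e\,,\qquad N:=m(E)\,,\qquad \mu(x):=m([x]\cap E)\,.
\]
Thus $\mu(x)=N$ for $x\geq n$, and $\mu(x+y)-\mu(x)$ is non-increasing
in~$x$.

A \emph{weighted demi-matroid} is a triple $D=(E,s,t)$ with
$s,t:2^E\to\mathbb{N}_0$ such that, whenever $X\subseteq Y\subseteq E$,
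\begin{itemize}
\item[(R)] $s(X)\leq s(Y)\leq m(Y)$ and $t(X)\leq t(Y)\leq m(Y)$;
\item[(D)] $m(E-X)-s(E-X)=t(E)-t(X)$.
\end{itemize}
Unit capacities give the demi-matroids of~\cite{BHJMS}, and constant
capacities $w$ give the $w$-demi-matroids of~\cite{XKH22}. Submodular rank
functions with a duality of this form occur in the theory of latroids
(see~\cite{GS25}).

Set $k:=s(E)$ and $l:=t(E)$. Then $k+l=N$, and (D) is equivalent to each of
the identities
\begin{equation}\label{eq:D}
 t(X)=s(E-X)+m(X)-k\,,\qquad s(X)=t(E-X)+m(X)-l\,.
\end{equation}
Hence the \emph{dual} $D^*:=(E,t,s)$ is a weighted demi-matroid. For
$i\in[k]$ and $j\in[l]$, define
\begin{align*}
 \sigma_i&:=\min\{|X| : s(X)\geq i\}\,, &
 s_{i-1}&:=\max\{|X| : s(X)\leq i-1\}\,,\\
 \tau_j&:=\min\{|X| : t(X)\geq j\}\,, &
 t_{j-1}&:=\max\{|X| : t(X)\leq j-1\}\,.
\end{align*}

A \emph{hierarchy of rank $k$} is a sequence $a=(a_1,\ldots,a_k)$ of integers
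$1\leq a_1\leq\cdots\leq a_k\leq n$ in which each $x$ occurs at most $m_x$
times. Following Forney~\cite{forney94}, encode $a$ by its \emph{profile}
\[
 P_a(x):=|\{i : a_i\leq x\}|\qquad(x=0,\ldots,n)\,.
\]
The profiles of hierarchies of rank $k$ are exactly the integer functions $P$
with $P(0)=0$, $P(n)=k$, and $0\leq P(x)-P(x-1)\leq m_x$ for $x\in E$. In
particular,
\begin{equation}\label{eq:singleton}
 \mu(x)-(N-k)\leq P_a(x)\leq\mu(x)\,.
\end{equation}
Inequalities and minima of hierarchies of equal rank are taken term by term.
Note that $a\leq a'$ if and only if $P_a\geq P_{a'}$.

\begin{lemma}\label{lem:profile}
The sequences $\sigma$ and $\tau$ are hierarchies, and
\[
 P_\sigma(x)=\max_{|X|=x}s(X)\,,\qquad P_\tau(x)=\max_{|X|=x}t(X)\,.
\]
\end{lemma}
\begin{proof}
By (R), $\sigma_i\leq x$ if and only if $s(X)\geq i$ for some $X$ of
size~$x$. This gives the formula for $P_\sigma$. Suppose that $X$ attains the
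maximum for some $x\geq1$, and let $e$ be the largest element of $X$. Then
$e\geq x$, so $m_e\leq m_x$. By~\eqref{eq:D} and~(R),
\[
 s(X)-s(X-e)=m_e+t(E-X)-t(E-(X-e))\leq m_x\,.
\]
Hence $P_\sigma(x)-P_\sigma(x-1)\leq m_x$. For $\tau$, pass to~$D^*$.
\end{proof}

Let $a$ be a hierarchy of rank $k$, and set $l:=N-k$. Define hierarchies
$a^+$ and $a^-$ of rank $l$ by
\begin{align*}
 P_{a^+}(y)&:=\max_{0\leq x\leq n}\bigl\{P_a(x)-k+\mu(x+y)-\mu(x)\bigr\}\,,\\
 P_{a^-}(y)&:=\min_{0\leq x\leq n}\bigl\{P_a(x)+l-\mu(x+y)+\mu(y)\bigr\}\,.
\end{align*}
These functions are indeed profiles. Each expression in braces grows by an
integer between $0$ and $m_y$ when $y-1$ is replaced by~$y$. Moreover,
by~\eqref{eq:singleton}, both functions equal $0$ at $y=0$ and $l$ at $y=n$.
Clearly, $a^+$ and $a^-$ are non-decreasing functions of~$a$.

Hierarchies $a$ and $b$ of ranks $k$ and $l$, with $k+l=N$, form a \emph{Wei
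pair} if
\begin{equation}\label{eq:W}\tag{W}
 \mu(a_i+b_j-1)<\min\bigl\{\mu(a_i)+k-i+j\,,\ \mu(b_j)+l-j+i\bigr\}
\end{equation}
for all $i\in[k]$ and $j\in[l]$.

\begin{lemma}\label{lem:equiv}
For hierarchies $a$ and $b$ of ranks $k$ and $l=N-k$, the following
statements are equivalent:
\begin{itemize}
\item[(i)] $(a,b)$ is a Wei pair;
\item[(ii)] $b\leq a^+$ and $a\leq b^+$;
\item[(iii)] $a^-\leq b\leq a^+$.
\end{itemize}
\end{lemma}
\begin{proof}
The conditions $b\leq a^+$ and $a\leq b^+$ say, respectively, that for all
$x,y\in\{0,\ldots,n\}$,
\begin{align}
 P_b(y)&\geq P_a(x)-k+\mu(x+y)-\mu(x)\,,\label{eq:P1}\\
 P_a(x)&\geq P_b(y)-l+\mu(x+y)-\mu(y)\,.\label{eq:P2}
\end{align}
Since \eqref{eq:P2} also expresses $a^-\leq b$, (ii) and (iii) are
equivalent. By symmetry, it remains to show that \eqref{eq:P1} holds for all
$x,y$ if and only if
\begin{equation}\label{eq:W1}
 \mu(a_i+b_j-1)-\mu(a_i)\leq k-i+j-1\qquad(i\in[k],\ j\in[l])\,.
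\end{equation}
To obtain \eqref{eq:W1} from \eqref{eq:P1}, take $x=a_i$ and $y=b_j-1$, so
that $P_a(x)\geq i$ and $P_b(y)\leq j-1$.

Conversely, assume \eqref{eq:W1}, fix $x$ and $y$, and set $i:=P_a(x)$ and
$j:=P_b(y)+1$. If $j=l+1$, then by~\eqref{eq:singleton} the right side of
\eqref{eq:P1} is at most $N-k=P_b(y)$. If $i=0$, then it is at most
$\mu(y)-k\leq P_b(y)$, by~\eqref{eq:singleton} applied to~$b$. In all other
cases $a_i\leq x$ and $y\leq b_j-1$, so
\[
 \mu(x+y)-\mu(x)\leq\mu(a_i+b_j-1)-\mu(a_i)\leq k-P_a(x)+P_b(y)\,.\qedhere
\]
\end{proof}

The next two lemmas construct weighted demi-matroids. For a hierarchy $a$ of
rank $k$, define
\begin{align*}
 s^a(X)&:=\max_{0\leq x\leq n}\bigl\{P_a(x)-m([x]-X)\bigr\}\,,\\
 t^a(X)&:=\max_{0\leq x\leq n}\bigl\{P_a(x)-k+m(X-[x])\bigr\}\,.
\end{align*}

\begin{lemma}\label{lem:extremal}
The triple $D_a:=(E,s^a,t^a)$ is a weighted demi-matroid with $\sigma=a$ and
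$\tau=a^+$.
\end{lemma}
\begin{proof}
Both functions are non-decreasing. They are non-negative, as the terms $x=0$
and $x=n$ show, respectively. They are at most $m(X)$ because
$P_a(x)\leq\min\{\mu(x),k\}$. Also $s^a(E)=k$, and the first identity
in~\eqref{eq:D} holds term by term. Hence $D_a$ is a weighted demi-matroid.

Let $|X|=y$. If $x\leq y$, then $P_a(x)\leq P_a(y)$. If $x>y$, then
\[
 m([x]-X)\geq\mu(x)-\mu(y)\geq P_a(x)-P_a(y)\,.
\]
Thus $s^a(X)\leq P_a(y)$, and equality holds for $X=[y]$. Finally, the
maximum of $m(X-[x])$ over sets $X$ of size $y$ is $\mu(x+y)-\mu(x)$. The
result follows from Lemma~\ref{lem:profile}.
\end{proof}

\begin{lemma}\label{lem:max}
Let $(E,s,t)$ and $(E,s',t')$ be weighted demi-matroids with $s(E)=s'(E)$ and
with hierarchies $\sigma,\tau$ and $\sigma',\tau'$. Then
$(E,\max\{s,s'\},\max\{t,t'\})$ is a weighted demi-matroid with hierarchies
$\min\{\sigma,\sigma'\}$ and $\min\{\tau,\tau'\}$.
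\end{lemma}
\begin{proof}
Both (R) and \eqref{eq:D} are preserved by pointwise maxima. The hierarchies
can be read off from their definition.
\end{proof}

As in~\cite{BHJMS}, the \emph{supplement} of $D$ is
$\overline{D}:=(E,\overline{s},\overline{t})$, where
\begin{align*}
 \overline{s}(X)&:=k-s(E-X)=m(X)-t(X)\,,\\
 \overline{t}(X)&:=l-t(E-X)=m(X)-s(X)\,.
\end{align*}
Denote its hierarchies by $\overline{\sigma}$ and $\overline{\tau}$.

\begin{lemma}\label{lem:supplement}
The map $D\mapsto\overline{D}$ is an involution on weighted demi-matroids,
and $\overline{\sigma}_i=n-s_{k-i}$ and $\overline{\tau}_j=n-t_{l-j}$.
\end{lemma}
\begin{proof}
The two expressions for $\overline{s}$ and for $\overline{t}$ give~(R), and
\[
 \overline{s}(E-X)+m(X)-k=m(X)-s(X)=\overline{t}(X)
\]
gives~(D). Applying the map twice returns $D$, since
$s(\emptyset)=t(\emptyset)=0$. Lastly, $\overline{s}(X)\geq i$ if and only if
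$s(E-X)\leq k-i$, and likewise for~$t$.
\end{proof}

The two main theorems can now be stated.

\begin{theorem}\label{thm:main}
There is a weighted demi-matroid with $\sigma=a$ and $\tau=b$ if and only if
$(a,b)$ is a Wei pair.
\end{theorem}

\begin{theorem}\label{thm:main2}
There is a weighted demi-matroid with
\[
 (n-s_{k-1},\ldots,n-s_0)=a\qquad\text{and}\qquad(n-t_{l-1},\ldots,n-t_0)=b
\]
if and only if $(a,b)$ is a Wei pair.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}]
Let $D$ be a weighted demi-matroid, and fix $x,y\in\{0,\ldots,n\}$. Choose
$X$ with $|X|=x$ and $s(X)=P_\sigma(x)$, and let $Y$ consist of the
$\min\{y,n-x\}$ smallest elements of $E-X$. The $h$th smallest element of
$E-X$ is at most $x+h$, so $m(Y)\geq\mu(x+y)-\mu(x)$. Since
$X\subseteq E-Y$,
\[
 P_\tau(y)\geq t(Y)=s(E-Y)+m(Y)-k\geq P_\sigma(x)-k+\mu(x+y)-\mu(x)\,.
\]
Thus $\tau\leq\sigma^+$. The same argument for $D^*$ gives
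$\sigma\leq\tau^+$, so $(\sigma,\tau)$ is a Wei pair by
Lemma~\ref{lem:equiv}.

Conversely, let $(a,b)$ be a Wei pair. By Lemma~\ref{lem:extremal}, $D_a$ has
hierarchies $a,a^+$ and $D_b^*$ has hierarchies $b^+,b$. Lemma~\ref{lem:max}
combines them into a weighted demi-matroid with hierarchies
$\min\{a,b^+\}=a$ and $\min\{a^+,b\}=b$.

This proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:main2} follows by
Lemma~\ref{lem:supplement}.
\end{proof}

By Lemma~\ref{lem:extremal} and Theorem~\ref{thm:main}, $(a,a^+)$ is always a
Wei pair. Hence $a^-\leq a^+$, and $(a,a^-)$ is a Wei pair too.

\begin{corollary}\label{cor:uniform}
Every hierarchy $a$ satisfies $a^-=a^+$ if and only if all capacities are
equal. If their common value is $w$, then for each Wei pair $(a,b)$, the
numbers $a_i$ and $n+1-b_j$ together list each element of $[n]$ exactly $w$
times.
\end{corollary}
\begin{proof}
Suppose that all capacities equal $w$, and put $y=n-x$ in \eqref{eq:P1}
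and~\eqref{eq:P2}. The sum of the two inequalities is an equality, so
\[
 P_b(n-x)=P_a(x)-k+w(n-x)\qquad(x=0,\ldots,n)\,.
\]
This determines $b$. Taking differences shows that the multiplicity of $x$ in
$a$ and that of $n+1-x$ in $b$ add up to~$w$.

If $m_1>m_n$, then the hierarchy $a=(1)$ of rank~$1$ has
$P_{a^+}(n-1)=N-m_n-1$ and $P_{a^-}(n-1)=N-m_n$.
\end{proof}

For $w=1$, it follows that $\{\sigma_i\}$ and $\{n+1-\tau_j\}$ partition
$[n]$, and so do $\{n-s_i\}$ and $\{t_j+1\}$. These are the two duality
theorems of~\cite{BHJMS}. For general $w$, the identity in the proof is the
form of the duality given in~\cite[Theorem~2.2]{XKH22}.

\begin{example}\label{exa:321}
Let $(m_1,m_2,m_3)=(3,2,1)$ and $k=l=3$. There are six hierarchies of
rank~$3$, and their intervals are as follows:
\[
\begin{array}{c|cccccc}
 a   &111&112&113&122&123&223\\\hline
 a^- &111&111&112&112&112&123\\
 a^+ &112&123&123&123&223&223
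\end{array}
\]
By Theorem~\ref{thm:main}, $\sigma=(2,2,3)$ occurs together with
$\tau=(1,2,3)$ and with $\tau=(2,2,3)$, and with no other sequence.
\end{example}

\section{Duality theorems for graphs, codes, and flags of codes}
\label{sec:codes}

Let $F$ be a field, and call it \emph{large} if it is infinite or has more
than $4^N$ elements. The codes below are built with a standard fact about
generic matrices (cf.~\cite{edmonds67}).

\begin{lemma}\label{lem:generic}
Let $F$ be large. In an array with at most $N$ rows and at most $N$ columns,
declare some positions to be \emph{permitted}. Then there is a matrix over
$F$, zero in all other positions, in which the rank of each submatrix is the
largest size of a matching of its rows to its columns through permitted
positions.
\end{lemma}
\begin{proof}
Place distinct indeterminates in the permitted positions. A minor is a
non-zero polynomial if and only if its rows can be matched to its columns.
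There are at most $\binom{2N}{N}\leq4^N$ minors, each of degree at most $1$ in
each indeterminate. The product of the non-zero minors therefore has degree
less than $|F|$ in each indeterminate, so it is non-zero at some point
over~$F$.
\end{proof}

\subsection{Edge-colored graphs}

Color the edges of a graph with the colors $1,\ldots,n$, using color $e$
exactly $m_e$ times. Let $b_i$ be the least number of color classes whose
deletion creates at least $i$ additional components. Let $c_j$ be the least
number of color classes whose union has a cycle space of dimension at
least~$j$.

\begin{corollary}
The sequences $(b_i)$ and $(c_j)$ form a Wei pair.
\end{corollary}
\begin{proof}
Let $s(X)$ and $t(X)$ be the ranks, in the cycle matroid and in its dual, of
the set of edges with colors in~$X$. Then $(E,s,t)$ is a weighted
demi-matroid with $\overline{\sigma}_i=b_i$ and $\overline{\tau}_j=c_j$.
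Apply Theorem~\ref{thm:main2}.
\end{proof}

When all edges have different colors, this is the duality between bonds and
cycles in~\cite{BHJMS}.

\subsection{Codes with unequal blocks}
\label{sec:blocks}

Give $V:=F^{m_1}\oplus\cdots\oplus F^{m_n}$ the standard bilinear form, and
call its summands \emph{blocks}. For a $k$-dimensional code $C\subseteq V$,
let $C(X)$ be the subcode of words that vanish outside the blocks in~$X$. The
generalized weights of $C$ are
\[
 d_i(C):=\min\{|X| : \dim C(X)\geq i\}\qquad(i\in[k])\,,
\]
and $d(C)$ denotes their sequence. Set $s(X):=\dim C(X)$ and
$t(X):=\dim C^\perp(X)$. The projection of $C$ onto the blocks in $X$ has
dimension $k-s(E-X)$, and its orthogonal space within these blocks is
$C^\perp(X)$. Hence \eqref{eq:D} holds, and $D_C:=(E,s,t)$ is a weighted
demi-matroid with $\sigma=d(C)$ and $\tau=d(C^\perp)$.

\begin{theorem}\label{thm:codes}
Let $a$ be a hierarchy of rank $k$.
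\begin{itemize}
\item[(i)] For each $k$-dimensional code $C\subseteq V$, the sequences $d(C)$
and $d(C^\perp)$ form a Wei pair. In particular, $d(C)\leq a$ implies
$d(C^\perp)\leq a^+$, and $d(C)\geq a$ implies $d(C^\perp)\geq a^-$.
\item[(ii)] If $F$ is large, then both bounds are attained: some code has
$d(C)=a$ and $d(C^\perp)=a^+$, and some code has $d(C)\geq a$ and
$d(C^\perp)=a^-$.
\item[(iii)] If $F$ is large, then the Wei pairs are exactly the pairs
\[
 \bigl(\min\{d(C_1),d(C_2)\},\ \min\{d(C_1^\perp),d(C_2^\perp)\}\bigr)
\]
in which $C_1,C_2\subseteq V$ are codes of equal dimension.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:equiv}, and the
monotonicity of $a^+$ and $a^-$ in~$a$.

Apply Lemma~\ref{lem:generic} to a $k\times N$ array in which row $i$ is
permitted in the blocks $1,\ldots,a_i$, and let $C_a$ be the row space. By
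the deficiency form of Hall's theorem, the matrix has rank $k-\delta$ on the
blocks in $E-X$. Here $\delta$ is the largest amount by which the size of a
set of rows exceeds the number of columns permitted to it in these blocks. It
suffices to consider the sets $\{i:a_i\leq x\}$, so $\delta=s^a(X)$. As
$s^a(\emptyset)=0$, the rows are independent, and $\dim C_a(X)=s^a(X)$. Hence
$D_{C_a}=D_a$, so $d(C_a)=a$ and $d(C_a^\perp)=a^+$.

If $(a,b)$ is a Wei pair, then $C:=C_b^\perp$ has $d(C)=b^+\geq a$ and
$d(C^\perp)=b$. The choice $b=a^-$ completes the proof of~(ii). The codes
$C_a$ and $C_b^\perp$ represent $(a,b)$ as in~(iii). Conversely, each pair in
(iii) is a Wei pair by Lemma~\ref{lem:max} and Theorem~\ref{thm:main}.
\end{proof}

For unit capacities, $C_a$ represents a nested matroid, and codes with any
prescribed hierarchy were constructed in~\cite{GLMS23} over all fields with
at least $n$ elements. Some hypothesis on $F$ is needed in (ii), since MDS
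codes are a special case. The bound $4^N$ is not claimed to be optimal.

\subsection{Sum-rank metric codes}

Let $\mathbb{M}:=\bigoplus_h F^{u_h\times v_h}$, where
$u_1\geq u_2\geq\cdots$ and $u_h\geq v_h$, with the bilinear form
$\sum_h\operatorname{tr}(A_hB_h^{T})$. Choose subspaces
$W_h\subseteq F^{v_h}$. In the $h$th summand, take all matrices whose row
space lies in $W_h$; if $u_h=v_h$, then the column space may be used instead.
The direct sum $\mathcal{A}$ of these spaces is an \emph{anticode} of weight
$\sum_h\dim W_h$. The generalized sum-rank weight $d^{\,\mathrm{sr}}_i(C)$ of
a code $C\subseteq\mathbb{M}$ is the least weight of such an anticode with
$\dim(C\cap\mathcal{A})\geq i$ (see~\cite{CGL22}).

Let $E$ index the $n=\sum_hv_h$ columns, and let the capacity of a column be
its length. This identifies $\mathbb{M}$ with~$V$.

\begin{theorem}\label{thm:sumrank}
For each code $C\subseteq\mathbb{M}$, the sequences $d^{\,\mathrm{sr}}(C)$
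and $d^{\,\mathrm{sr}}(C^\perp)$ form a Wei pair.
\end{theorem}
\begin{proof}
The reduction to Hamming-type weights by changes of basis is as
in~\cite{MP19}. Let $\Gamma$ be the set of maps of $\mathbb{M}$ that act on
each summand by $A\mapsto AQ_h$ or, if the summand is square, possibly by
$A\mapsto A^TQ_h$, where $Q_h$ is invertible. The anticodes of weight $x$ are
exactly the spaces $\gamma^{-1}(V(X))$ with $\gamma\in\Gamma$ and $|X|=x$.
Replacing each $Q_h$ by $(Q_h^T)^{-1}$ defines a bijection
$\gamma\mapsto\gamma'$ of $\Gamma$ with
$(\gamma C)^\perp=\gamma'(C^\perp)$. Therefore,
\[
 d^{\,\mathrm{sr}}(C)=\min_{\gamma\in\Gamma}d(\gamma C)\,,\qquad
 d^{\,\mathrm{sr}}(C^\perp)=\min_{\gamma\in\Gamma}d\bigl((\gamma C)^\perp\bigr)\,.
\]
Only finitely many pairs of hierarchies occur on the right, so
Lemma~\ref{lem:max} and Theorem~\ref{thm:main} apply.
\end{proof}

When all $u_h$ are equal, Theorem~\ref{thm:sumrank} and
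Corollary~\ref{cor:uniform} give the duality theorem of~\cite{CGL22}. When
all $v_h$ equal $1$ and $F$ is large, the bounds are optimal by
Theorem~\ref{thm:codes}. Their attainment for other shapes is not addressed
here.

\subsection{The Wei pairs of single codes}

In general, the two codes in Theorem~\ref{thm:codes}(iii) cannot be replaced
by one.

\begin{example}
In Example~\ref{exa:321}, the hierarchies $a=b=(1,1,1)$ form a Wei pair. The
only code with $d(C)=(1,1,1)$ is the first block, and its dual has hierarchy
$(1,1,2)$.
\end{example}

The reason is an inequality that holds for codes but does not follow from (R)
and~(D).

\begin{lemma}\label{lem:orth}
For each code $C\subseteq V$ and all $X,Y\subseteq E$, the functions of $D_C$
satisfy
\[
 s(X)-s(X-Y)+t(Y)-t(Y-X)\leq m(X\cap Y)\,.
\]
\end{lemma}
\begin{proof}
The projections of $C(X)$ and $C^\perp(Y)$ onto the blocks in $X\cap Y$ are
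orthogonal to each other. Their dimensions are $s(X)-s(X-Y)$ and
$t(Y)-t(Y-X)$.
\end{proof}

Condition \eqref{eq:W} can be tested in time polynomial in~$N$. The next
result shows that, unless $\mathrm{P}=\mathrm{NP}$, no test of this kind
recognizes the Wei pairs of single codes. Its nesting argument is of
Harder--Narasimhan type (cf.~\cite{Ran16}).

\begin{theorem}\label{thm:hard}
Fix any field $F$. Given capacities $m_1,\ldots,m_n$ and hierarchies $a$ and
$b$ whose $N$ terms are all written out, it is NP-hard to decide whether some
code $C\subseteq V$ has $d(C)=a$ and $d(C^\perp)=b$.
\end{theorem}
\begin{proof}
The problem \textsc{Numerical Matching with Target Sums} gives three lists of
$p$ positive integers. It asks whether the first list can be paired off with
the second so that the sums of the pairs are the entries of the third. This
problem is NP-complete even when the integers are written in
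unary~\cite[Problem~SP17]{GJ79}. Add one more than the sum of all the
integers to each entry of the second and third lists. Two entries of the same
list then never add up to a target. After doubling all entries, it follows
that the following problem is NP-hard in unary.
\begin{quote}
Given positive integers $\alpha_1\geq\cdots\geq\alpha_{2p}$ and
$\beta_1,\ldots,\beta_p$ with $\sum\alpha_e=2\sum\beta_h$, can $[2p]$ be
partitioned into pairs $\Pi_1,\ldots,\Pi_p$ so that
$\sum_{e\in\Pi_h}\alpha_e=2\beta_h$ for all~$h$?
\end{quote}
Let $\Delta$ be the largest of the numbers $\alpha_e$ and $\beta_h$. Set
$n:=2p$, $L:=4\Delta$, $K:=pL$, and
\[
 m_e:=K+\alpha_e\,,\qquad k_h:=(p+1-h)L\,,\qquad l_h:=2K+2\beta_h-k_h\,.
\]
Then $k_1>\cdots>k_p$, $l_1<\cdots<l_p$, and $\sum_h(k_h+l_h)=N$. Define
functions $A_h$ and $B_h$ on $\{0,1,2\}$ by their lists of values
\[
 A_h:=(0,\ \Delta,\ k_h)\,,\qquad B_h:=(0,\ \Delta+K+\beta_h-k_h,\ l_h)\,.
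\]
Let $A(x)$ and $B(x)$ be the maxima of $\sum_hA_h(x_h)$ and $\sum_hB_h(x_h)$
over all $x_1,\ldots,x_p\in\{0,1,2\}$ with sum~$x$. The increments of $A_h$
and $B_h$ lie between $0$ and $K$, and hence so do those of $A$ and~$B$. Thus
$A=P_a$ and $B=P_b$ for hierarchies $a$ and $b$ of ranks $k=\sum k_h$ and
$l=\sum l_h$. Since $N\leq2p(4p+1)\Delta$, dynamic programming computes $a$
and $b$ in polynomial time.

Suppose that the pairs $\Pi_h$ exist. Write $\Pi_h=\{e,f\}$ with
$\alpha_e\geq\beta_h\geq\alpha_f$, and set
$\delta:=\Delta-\alpha_e+\beta_h$, so that $0\leq\delta\leq\Delta$. Let
$C_h\subseteq F^{m_e}\oplus F^{m_f}$ be spanned by $k_h$ vectors with
pairwise disjoint supports: $\Delta$ unit vectors in block $e$, $\delta$ unit
vectors in block $f$, and $k_h-\Delta-\delta$ vectors with one non-zero entry
in each of the two blocks. Such vectors exist because
$2\Delta\leq k_h\leq K$. The subcodes of $C_h$ in the blocks $e$ and $f$ have
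dimensions $\Delta$ and~$\delta$. By~\eqref{eq:D}, those of $C_h^\perp$ have
dimensions
\[
 \delta+m_e-k_h=B_h(1)\qquad\text{and}\qquad\Delta+m_f-k_h\leq B_h(1)\,.
\]
Hence $C_h$ and $C_h^\perp$ have profiles $A_h$ and $B_h$. The code
$C:=\bigoplus_hC_h$ therefore has $d(C)=a$ and $d(C^\perp)=b$.

Conversely, let $C$ be any code with these hierarchies. Since
$A_h(1)\leq k_h/2$, the number $A(x)$ is at most the sum of the $x$ largest
terms of the list $k_1/2,k_1/2,\ldots,k_p/2,k_p/2$, with equality for
even~$x$. Since $B_h(1)\leq l_h/2$, the same holds for $B$ and the numbers
$l_h/2$. For $1\leq h<p$, and all $c\geq0$ for which the terms are defined,
it follows that
\begin{align*}
 A(2h)&=k_1+\cdots+k_h\,, & A(2h)-A(2h-c)&\geq c\,k_h/2\,,\\
 B(n-2h)&=l_{h+1}+\cdots+l_p\,, & B(n-2h)-B(n-2h-c)&\geq c\,l_{h+1}/2\,.
\end{align*}
Choose sets $X_h$ and $Y_h$ of sizes $2h$ and $n-2h$ with $s(X_h)=A(2h)$ and
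$t(Y_h)=B(n-2h)$. Let $h\leq h'<p$ and $c:=|X_h\cap Y_{h'}|$. By
Lemma~\ref{lem:orth},
\[
 c\,(k_h+l_{h'+1})/2\leq m(X_h\cap Y_{h'})\leq c\,(K+\Delta)\,.
\]
However,
\[
 (k_h+l_{h'+1})/2\geq(k_h+l_{h+1})/2=K+\beta_{h+1}+L/2>K+\Delta\,,
\]
so $c=0$. Hence $Y_h=E-X_h$ and $X_1\subset\cdots\subset X_{p-1}$.
By~\eqref{eq:D},
\[
 m(X_h)=s(X_h)+l-t(Y_h)=(k_1+l_1)+\cdots+(k_h+l_h)\,.
\]
This also holds for $X_0:=\emptyset$ and $X_p:=E$. The pairs
$\Pi_h:=X_h-X_{h-1}$ thus satisfy $m(\Pi_h)=2K+2\beta_h$, as required.
\end{proof}

\subsection{Flags of codes and relative weights}

From now on, all capacities equal~$1$, so $N=n$. Consider a flag
$F^n\supseteq C_1\supseteq\cdots\supseteq C_r$ of codes of dimensions
$k_1\geq\cdots\geq k_r$. Let $\rho_h(X)$ be the dimension of the projection
of $C_h$ onto $X$, and set
\[
 s:=\rho_1-\rho_2+\cdots+(-1)^{r-1}\rho_r\,.
\]
With $t$ given by~\eqref{eq:D}, the triple $(E,s,t)$ is a demi-matroid
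(\cite{BJM14}; see also~\cite[Section~3]{JV17}). By
Corollary~\ref{cor:uniform}, the numbers $\sigma_i$ determine the $\tau_j$,
and the numbers $s_i$ determine the $t_j$. The next theorem gives all
remaining relations between these four sequences.

Let $G=\{g_1<\cdots<g_k\}$ be the set of all $x\in[n]$ such that $x\leq k_h$
for an odd number of indices~$h$. Note that $k=s(E)$.

\begin{theorem}\label{thm:flags}
Each flag with dimensions $k_1,\ldots,k_r$ satisfies
\[
 \sigma_i\leq g_i\leq s_{i-1}+1\qquad(i\in[k])\,.
\]
Conversely, let $F$ be large, and let $a$ and $b$ be strictly increasing
sequences in $[n]$ with $a_i\leq g_i\leq b_i$ for all $i\in[k]$. Then some
flag with these dimensions has $\sigma_i=a_i$ and $s_{i-1}+1=b_i$ for all
$i\in[k]$.
\end{theorem}
\begin{proof}
Represent a flag by an invertible $n\times n$ matrix whose first $k_h$ rows
span $C_h$ for each~$h$. For a set $X$ of columns, let $\Lambda(X)$ be the
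set of indices of those rows that, restricted to $X$, are not in the span of
the earlier rows. Then $|\Lambda(X)|=|X|$ and
$\rho_h(X)=|\Lambda(X)\cap[k_h]|$, so
\[
 s(X)=|\Lambda(X)\cap G|\,.
\]
The first $x$ rows are independent, so some set $X$ of size $x$ has
$\Lambda(X)=[x]$. The choices $x=g_i$ and $x=g_i-1$ give the two
inequalities.

For the converse, let $g'_1<\cdots<g'_l$ list $[n]-G$, and let
$a'_1<\cdots<a'_l$ list $[n]-\{a_1,\ldots,a_k\}$. Since $a_i\leq g_i$ for all
$i$, it follows that $g'_j\leq a'_j$ for all~$j$. Call the rows $g_i$
\emph{red} and the rows $g'_j$ \emph{blue}. Apply Lemma~\ref{lem:generic} to
the $n\times n$ array in which
\begin{itemize}
\item the red row $g_i$ is permitted in the columns $1,\ldots,n+1-b_i$;
\item the blue row $g'_j$ is permitted in the columns $a'_j,\ldots,n$.
\end{itemize}
Let $X=\{e_1<\cdots<e_x\}$. The key claim is that
\begin{equation}\label{eq:claim}
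 g_i\in\Lambda(X)\ \text{ if } b_i\leq x\,,\qquad
 g'_j\in\Lambda(X)\ \text{ if } a'_j\leq x\,.
\end{equation}
Suppose that $b_i\leq x$, and let $J$ be the set of blue rows in $\Lambda(X)$
that precede~$g_i$. Then $i+|J|\leq g_i\leq x$. The rows in $J$ are
independent on $X$, so they can be matched into~$X$. Their permitted columns
are final segments of $[n]$, so they can be matched to the last $|J|$
elements of~$X$. For $h\leq i$, match row $g_h$ to column $e_{i+1-h}$. This
position is permitted, because $b_h\leq x-i+h$ and so
\[
 e_{i+1-h}\leq n-x+i+1-h\leq n+1-b_h\,.
\]
The two matchings use different columns, so the rows in
$\{g_1,\ldots,g_i\}\cup J$ are independent on~$X$. On $X$, all rows that
precede $g_i$ lie in the span of the rows in
$\{g_1,\ldots,g_{i-1}\}\cup J$. Hence $g_i\in\Lambda(X)$. The second half
of~\eqref{eq:claim} follows by reversing the order of the columns and
exchanging the colors.

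For $X=E$, \eqref{eq:claim} shows that the matrix is invertible, so it
represents a flag with the given dimensions. For each set $X$ of size $x$,
\eqref{eq:claim} gives
\[
 P_b(x)\leq s(X)\leq x-P_{a'}(x)=P_a(x)\,.
\]
The blue rows with $a'_j>x$ vanish on the first $x$ columns, so the upper
bound is attained there. The red rows with $b_i>x$ vanish on the last $x$
columns, so the lower bound is attained there. Therefore, $\sigma_i=a_i$ and
$s_{i-1}=b_i-1$.
\end{proof}

The first consequence completes the two duality theorems of~\cite{BHJMS} to a
full list of relations, and shows that linear codes realize every solution.

\begin{corollary}
Strictly increasing sequences $a$ and $b$ in $[n]$, both of length $k$, are
the sequences $(\sigma_i)$ and $(s_{i-1}+1)$ of a demi-matroid if and only if
$a\leq b$. In that case, the demi-matroid can be chosen to come from a flag
of codes over any large field.
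\end{corollary}
\begin{proof}
Each set $X$ of size $s_{i-1}+1$ has $s(X)\geq i$, so
$\sigma_i\leq s_{i-1}+1$. For the converse, apply Theorem~\ref{thm:flags} to
the dimensions $a_k,a_k-1,\ldots,a_1,a_1-1$, for which $g_i=a_i$.
\end{proof}

For codes $C_2\subsetneq C_1\subseteq F^n$ of dimensions $k_2<k_1$, the
\emph{relative generalized Hamming weights} of Luo et al.~\cite{LMVC05} are
\[
 M_i(C_1,C_2):=\min\{|X| : \dim C_1(X)-\dim C_2(X)\geq i\}
 \qquad(i=1,\ldots,k_1-k_2)\,.
\]
They increase strictly and satisfy the Singleton bound
$M_i(C_1,C_2)\leq n-k_1+i$~\cite{LMVC05}. Over large fields, each sequence
with these two properties occurs~\cite[Theorem~3.10]{GLMS23}. The final
result shows that the weights of the dual pair may be prescribed freely at
the same time.

\begin{corollary}\label{cor:relative}
Let $F$ be large, let $0\leq k_2<k_1\leq n$, and set $k:=k_1-k_2$. For
strictly increasing sequences $u$ and $v$ of $k$ positive integers, there are
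codes $C_2\subset C_1\subseteq F^n$ of dimensions $k_2$ and $k_1$ with
\[
 M_i(C_1,C_2)=u_i\qquad\text{and}\qquad M_i(C_2^\perp,C_1^\perp)=v_i
 \qquad(i\in[k])
\]
if and only if $u_k\leq n-k_2$ and $v_k\leq k_1$.
\end{corollary}
\begin{proof}
For the flag $C_1\supset C_2$,
\[
 s(X)=\dim C_2^\perp(X)-\dim C_1^\perp(X)\,,\qquad
 \overline{s}(X)=\dim C_1(X)-\dim C_2(X)\,.
\]
Hence $M_i(C_2^\perp,C_1^\perp)=\sigma_i$ and, by
Lemma~\ref{lem:supplement}, $M_i(C_1,C_2)=n-s_{k-i}$. Since $g_i=k_2+i$, the
conditions of Theorem~\ref{thm:flags} read $v_i\leq k_2+i$ and
$u_i\leq n-k_1+i$. For strictly increasing sequences, these follow from the
case $i=k$.
\end{proof}

\begin{example}
Let $n=4$, $k_1=3$, and $k_2=1$. Each of the two relative hierarchies is one
of $(1,2)$, $(1,3)$, and $(2,3)$, and by Corollary~\ref{cor:relative} all
nine combinations occur over large fields. For instance, let $C_1$ be spanned
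by $1000$, $0100$, and $0011$. If $C_2$ is spanned by $0011$ or by $1111$,
then the relative hierarchy is $(1,2)$. The dual pair has hierarchy $(1,2)$
in the first case and $(2,3)$ in the second.
\end{example}

\end{document}
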